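\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amsfonts,amssymb,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\OD}{\mathcal{O}_{\Delta}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\fld}{\mathbb{K}}
\newcommand{\hb}{\widehat{B}}
\newcommand{\hkr}{\mathrm{I}_{HKR}}
\newcommand{\thkr}{\widehat{\mathrm{I}_{HKR}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\Db}{\mathrm{D}^{b}}
\newcommand{\rhhh}{\mathrm{R}\mathcal{H}om}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Spec}{Spec}

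\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\title[The duality map from the Chern character of the diagonal]
{The duality map on Hochschild homology from the Chern character of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Following Markarian, Ramadoss showed that the Hochschild-Kostant-Rosenberg
(HKR) maps turn the duality map on the Hochschild homology of a smooth proper
scheme into a sign involution followed by multiplication by the Todd genus.
This paper gives a short proof of that theorem over any field of
characteristic $0$. By the definition of the Serre trace, the inverse of the
duality map is given by the Chern character of the diagonal. This Chern
character is then determined by swapping the two factors of $\OD\otimes\OD$.
\end{abstract}

\maketitle

\section*{Introduction}

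The aim of this paper is to give a simpler proof of the main theorem of
Ramadoss \cite{Ram}. Let $X$ be a smooth proper scheme over a field of
characteristic $0$. The theorem, recalled below as Theorem 1, describes the
duality map on the Hochschild homology of $X$ in terms of Hodge cohomology. It
yields a formula for the Mukai pairing of C\u{a}ld\u{a}raru \cite{Cal1}, from
which \cite{Ram} deduces the relative Riemann-Roch theorem.

The proof in \cite{Ram} develops the approach of Markarian \cite{Mar}. It
treats $T_X[-1]$ as a Lie algebra, identifies its enveloping algebra, and
obtains the Todd genus from the Jacobian of an exponential map. Kondyrev and
Prikhodko \cite{KP} carry out this idea in derived geometry. Variants of the
theorem have also been proven using an algebraic index theorem \cite{Ram3} and
homotopy perturbation \cite{Yu}. The shortest earlier argument known to us is
that of Grivaux \cite{Gri}, for the version on complex manifolds conjectured
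by Kashiwara. It takes from Chapter 5 of \cite{KS} the theory of pull-backs,
push-forwards and products of Hochschild classes, together with their
behaviour under the two HKR maps. It combines this theory with a Riemann-Roch
theorem with supports for closed embeddings, proven by deformation to the
normal cone.

The proof given here uses no Lie theory and no deformation to the normal cone.
It needs no product, coproduct or functoriality on Hochschild homology, and it
quotes no form of the Riemann-Roch theorem. It rests on two observations.

First, the Atiyah class of $\OD$ has one component for each factor of
$X\times X$, and either component exponentiates, up to signs, to the HKR map.
The Serre trace that defines the duality map multiplies these two
exponentials. It therefore produces $\ch(\OD)$.

Second, the swap of $\OD\otimes\OD$ acts by $(-1)^i$ on the cohomology sheaf
$\Delta_*\Omega_X^i$. This gives a functional equation for $\ch(\OD)$. The
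Todd genus solves it because $1-e^{-2x}=(1-e^{-x})(1+e^{-x})$.

The ingredients have a history. The description of the HKR map by the Atiyah
class, including formula \eqref{atbar} below, is due to Markarian \cite{Mar};
see also Section 4 of \cite{Cal2}. The principle that the Chern character of
the diagonal is inverse to a natural pairing on Hochschild homology appears in
Shklyarov \cite{Shk} and in \cite{Ram2}. The latter paper uses Theorem 1 to
compare that pairing with the Mukai pairing. The construction of Adams
operations by permuting tensor factors is Atiyah's \cite{Ati}; see \cite{BMTW}
for complexes. Nori \cite{Nor} used cyclic permutations to prove the
Hirzebruch-Riemann-Roch theorem. The work closest to our second observation is
Section 5 of K\"ock \cite{Koe}, where the action of the symmetric group on Tor
modules replaces deformation to the normal cone in Riemann-Roch formulas for
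tensor powers. Our Proposition 2 is the simplest case of his idea, carried out
in Hodge cohomology and followed by the usual argument with eigenvalues of an
Adams operation. Proposition 3 is classical. What this paper adds is the
direct passage from the Serre trace to $\ch(\OD)$ in Section 4, and the
resulting proof of Theorem 1. All three propositions are proven here in full.

\subsection*{The layout of this paper}
Section 1 defines the maps involved, states Theorem 1 and deduces the formula
for the Mukai pairing. Section 2 lists the standard properties of the Atiyah
class that we use, and relates it to the HKR map. Section 3 computes
$\ch(\OD)$. Section 4 proves Theorem 1.

\section{The main theorem and the Mukai pairing}

\subsection*{Notation and conventions}
Throughout, $X$ is smooth and proper of dimension $n$ over a field $\fld$ of
characteristic $0$. Put $Y=X\times X$, with projections $p_1,p_2$ and diagonal
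$\Delta:X\to Y$, and put $\OD=\Delta_*\cO_X$. Functors between derived
categories are derived. $\RHom$ stands for the graded vector space of
morphisms of all degrees. The Koszul sign rule is always in force.

Let $Z$ be $X$ or $Y$, and let $m=\dim Z$. Every object of the bounded
coherent derived category $\Db(Z)$ is represented by a bounded complex of
vector bundles. Write
$$\bS_Z=\bigoplus_p\Omega_Z^p[p],\qquad S_Z=\Omega_Z^m[m],\qquad
\rH^*(Z)=\RHom_Z(\cO_Z,\bS_Z).$$
The wedge product makes $\rH^*(Z)$ a graded commutative algebra, in which
$\rH^{p,q}(Z)=\rH^q(Z,\Omega^p_Z)$ has degree $q-p$. We call $p$ the
\emph{form degree}. Let $J$ and $\psi$ be the algebra automorphisms of
$\rH^*(Z)$ that act in form degree $p$ by $(-1)^p$ and by $2^p$ respectively.

Let $\int_Z:\rH^{m,m}(Z)\to\fld$ be the trace of Serre duality, extended by
zero to $\rH^*(Z)$. For $\cG\in\Db(Z)$, let $\Tr:\rhhh(\cG,\cG)\to\cO_Z$ be
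the supertrace. The Serre trace of $f:\cG\to S_Z\otimes\cG$ is
$\tr_Z(f)=\int_Z\Tr(f)$. Serre duality says that $\tr_Z(g\circ f)$ is a
perfect pairing between morphisms $f:\cG\to\cG'$ and
$g:\cG'\to S_Z\otimes\cG$. One has
\begin{equation}\label{cyc}
\tr_Z(g\circ f)=(-1)^{|f||g|}\tr_Z\bigl((S_Z\otimes f)\circ g\bigr).
\end{equation}
See Section 2 of \cite{Cal1} for these facts.

\subsection{The three maps}

Let $\hb^{\bullet}$ be the completed bar complex. Over an open subscheme
$\Spec R$ of $X$, its term $\hb^{-k}$ is the completion of $R^{\otimes k+2}$
along the kernel of multiplication to $R$, and $\cO_Y$ acts through the first
and last factors. This module is topologically generated by the elements
$[r_1|\cdots|r_k]=1\otimes r_1\otimes\cdots\otimes r_k\otimes 1$. The
differential is
\begin{multline}\label{bar}
\partial[r_1|\cdots|r_k]=p_1^*r_1\,[r_2|\cdots|r_k]
+\sum_{0<i<k}(-1)^i[r_1|\cdots|r_ir_{i+1}|\cdots|r_k]\\
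+(-1)^k\,p_2^*r_k\,[r_1|\cdots|r_{k-1}].
\end{multline}
By Yekutieli \cite{Yek}, $\hb^{\bullet}$ is a flat resolution of $\OD$, and
the formula
\begin{equation}\label{hkr}
[r_1|\cdots|r_k]\longmapsto\frac{1}{k!}\,dr_1\wedge\cdots\wedge dr_k
\end{equation}
defines an isomorphism $\hkr:\Delta^*\OD\to\bS_X$ in $\Db(X)$. This is the
\textbf{HKR map}.

Let $\pi_n:\bS_X\to S_X$ be the projection. The pairing $\pi_n(-\wedge-)$ on
$\bS_X$ is perfect. Hence the pairing $\pi_n(\hkr(-)\wedge-)$ defines an
isomorphism $\bS_X\to\rhhh(\Delta^*\OD,S_X)$, the \textbf{twisted HKR map}. On
cohomology it is the isomorphism
\begin{equation}\label{thkr}
\thkr:\rH^*(X)\to\RHom_X(\Delta^*\OD,S_X),\qquad
a\mapsto\pi_n\circ(a\wedge-)\circ\hkr .
\end{equation}

The adjunction between $\Delta^*$ and $\Delta_*$ gives an isomorphism
$$\cJ:\RHom_Y(\OD,\Delta_*S_X)\to\RHom_X(\Delta^*\OD,S_X).$$
Transposing this adjunction under Serre duality on $X$ and on $Y$ makes
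$\Delta_!=S_Y^{-1}\otimes\Delta_*(S_X\otimes-)$ left adjoint to $\Delta^*$
(\cite{Cal1}, Section 3). Thus the adjunction isomorphism
$$\cI:\RHom_X(\cO_X,\Delta^*\OD)\to\RHom_Y(\Delta_!\cO_X,\OD)$$
is defined by the condition
\begin{equation}\label{defI}
\tr_Y(\alpha\circ\cI(v))=\int_X\cJ(\alpha)\circ v
\qquad\text{for all }\alpha\in\RHom_Y(\OD,\Delta_*S_X).
\end{equation}
The wedge product identifies $p_1^*S_X\otimes p_2^*S_X$ with $S_Y$. Cancelling
$p_1^*S_X$ from
\begin{equation}\label{cancel}
p_1^*S_X\otimes p_2^*S_X\otimes\Delta_!\cO_X=\Delta_*S_X=p_1^*S_X\otimes\OD
\end{equation}
identifies $p_2^*S_X\otimes\Delta_!\cO_X$ with $\OD$. Tensoring with
$p_2^*S_X$ therefore gives an isomorphism
$$\cT:\RHom_Y(\Delta_!\cO_X,\OD)\to\RHom_Y(\OD,\Delta_*S_X).$$
The \textbf{duality map} is $D_\Delta=\cJ\circ\cT\circ\cI$.

\subsection*{The main theorem}
Let $x_1,\dots,x_n$ be the Chern roots of $T_X$, so that
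$\td(T_X)=\prod_j x_j/(1-e^{-x_j})$.

\begin{thm}[Theorem 1 of \cite{Ram}]
For every $v\in\RHom_X(\cO_X,\Delta^*\OD)$,
$$D_\Delta(v)=\thkr\bigl(J(\hkr(v))\wedge\td(T_X)\bigr).$$
In other words, there is a commutative square
$$\begin{CD}
\RHom_X(\cO_X,\Delta^*\OD) @>{D_\Delta}>> \RHom_X(\Delta^*\OD,S_X)\\
@V{\hkr}VV @AA{\thkr}A\\
\rH^*(X) @>{(-\wedge\td(T_X))\circ J}>> \rH^*(X).
\end{CD}$$
\end{thm}

All four maps commute with extension of $\fld$, and they are direct sums over
the connected components of $X$. \emph{From Section 2 onwards we therefore
assume that $\fld$ is algebraically closed and $X$ is connected.}

\subsection{The Mukai pairing}
The Mukai pairing of $v,w\in\RHom_X(\cO_X,\Delta^*\OD)$ is
$\langle v,w\rangle=\tr_Y(\cT\cI(v)\circ\cI(w))$.

\begin{cor}
$\displaystyle\langle v,w\rangle=\int_XJ(\hkr(v))\wedge\hkr(w)\wedge\td(T_X)$.
\end{cor}

\begin{proof}
By \eqref{defI}, $\langle v,w\rangle=\int_XD_\Delta(v)\circ w$. Apply Theorem
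1 and \eqref{thkr}.
\end{proof}

\subsection*{Remark on signs}
In \cite{Ram} the first two factors of this integrand are written in the other
order. This amounts to using the opposite product on $\rH^*(X)$, which does
not affect Theorem 1 since $\td(T_X)$ has degree $0$. Also, the identification
used to define $\cT$ involves the choice of an overall sign, which
\eqref{cancel} makes explicit. With this choice $D_\Delta(1)$ is locally
$\pi_n\circ\hkr$, as it is in \cite{Ram}.

\section{The two components of the Atiyah class of $\OD$}

\subsection{Atiyah classes and Chern characters}
For $\cG\in\Db(Z)$, put
$$\rE(\cG)=\RHom_Z(\cG,\bS_Z\otimes\cG)
=\RHom_Z\bigl(\cO_Z,\bS_Z\otimes\rhhh(\cG,\cG)\bigr).$$
This is a graded algebra over $\rH^*(Z)$. Its elements are multiplied by
composing them as $\bS_Z$-linear endomorphisms of $\bS_Z\otimes\cG$. The trace
$\Tr:\rE(\cG)\to\rH^*(Z)$ is $\rH^*(Z)$-linear and preserves form degree.

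The Atiyah class $\at(\cG):\cG\to\Omega_Z[1]\otimes\cG$, defined by the
sequence of first jets, is a nilpotent element of $\rE(\cG)$ of degree $0$.
The Chern character is $\ch(\cG)=\Tr(e^{\at(\cG)})\in\bigoplus_p\rH^{p,p}(Z)$.
We use the following standard facts (see Section 1.1 of \cite{Mar} and
Chapters IV and V of \cite{Ill}).

\begin{enumerate}
\item[(a)] Suppose that $\cG$ is represented by a complex of $\cO_Z$-modules
with differential $\partial$, each term of which has a connection $\nabla$.
View $\nabla$ as a map $\cG\to\Omega_Z[1]\otimes\cG$ of degree $-1$. Then
$\at(\cG)$ is represented by $-(\nabla\partial+\partial\nabla)$. The same
holds on open subschemes of $Z$.
\item[(b)] The Atiyah class is natural in $\cG$, and
$\at(\cG\otimes\cG')=\at(\cG)\otimes1+1\otimes\at(\cG')$.
\item[(c)] The Chern character is additive on distinguished triangles, is
multiplicative, and commutes with pull-back. For a vector bundle it is the sum
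of the exponentials of the Chern roots.
\end{enumerate}

The sign in (a) is the customary one, for which $\ch$ is the trace of the
exponential of minus the curvature.

For a closed point $z$ of $Z$, the class $\ch(\cO_z)$ lies in $\rH^{m,m}(Z)$,
because it vanishes away from $z$ and $\rH^p_{\{z\}}(Z,\Omega^p_Z)=0$ for
$p<m$. It is the class of the point $z$. As usual, the trace of Serre duality
is normalized so that a point has degree one:
\begin{equation}\label{point}
\int_Z\ch(\cO_z)=1 .
\end{equation}

\subsection{The HKR map as an exponential}
Using $\Omega_Y=p_1^*\Omega_X\oplus p_2^*\Omega_X$, write
$$\at(\OD)=A_1+A_2\in\rE(\OD).$$
For $i=1,2$ the projection formula identifies $p_i^*\mathcal F\otimes\OD$ with
$\Delta_*\mathcal F$, naturally in $\mathcal F\in\Db(X)$. A power series in
$A_i$ alone is therefore a morphism from $\OD$ to
$p_i^*\bS_X\otimes\OD=\Delta_*\bS_X$.

\begin{prop}
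The elements $A_1$ and $A_2$ commute. As morphisms $\OD\to\Delta_*\bS_X$, both
$e^{-A_1}$ and $e^{A_2}$ are adjoint to $\hkr:\Delta^*\OD\to\bS_X$.
\end{prop}

\begin{proof}
Differentiating the first and last factors of $R^{\otimes k+2}$ is continuous
and compatible with restriction. It defines a global connection on the
$\cO_Y$-module $\hb^{-k}$ which kills every $[r_1|\cdots|r_k]$. By (a) and
\eqref{bar}, $A_1$ and $A_2$ are represented by the chain maps
\begin{equation}\label{atbar}
\begin{aligned}
A_1[r_1|\cdots|r_k]&=-\,p_1^*dr_1\otimes[r_2|\cdots|r_k],\\
A_2[r_1|\cdots|r_k]&=(-1)^{k-1}p_2^*dr_k\otimes[r_1|\cdots|r_{k-1}].
\end{aligned}
\end{equation}
Both $A_1A_2$ and $A_2A_1$ vanish on $\hb^{-k}$ for $k<2$. For $k\geq2$, both
send $[r_1|\cdots|r_k]$ to
$$(-1)^{k-1}p_1^*dr_1\wedge p_2^*dr_k\otimes[r_2|\cdots|r_{k-1}].$$
So $A_1$ and $A_2$ commute. Induction on $k$ gives
\begin{align*}
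(-A_1)^k[r_1|\cdots|r_k]&=p_1^*(dr_1\wedge\cdots\wedge dr_k)\otimes[\ ],\\
A_2^k[r_1|\cdots|r_k]&=p_2^*(dr_1\wedge\cdots\wedge dr_k)\otimes[\ ],
\end{align*}
where $[\ ]=1\otimes1\in\hb^0$. On $\hb^{-k}$, only the $k$-th term of either
exponential survives composition with the augmentation $\hb^{\bullet}\to\OD$.
Both composites $\hb^{\bullet}\to\Delta_*\bS_X$ are thus given by \eqref{hkr},
and this chain map represents the adjoint of $\hkr$.
\end{proof}

\section{The Chern character of $\OD$}

Let $\delta$ denote the component of $\ch(\OD)$ in $\rH^{n,n}(Y)$. Section 3.1
expresses $\ch(\OD)$ in terms of $\delta$, and Section 3.2 identifies
$\delta$. Both use the Koszul resolution. Near a point of the diagonal, its
ideal is generated by a regular sequence $f_1,\dots,f_n$. There $\OD$ is
resolved by the exterior algebra $K$ over $\cO_Y$ on generators
$e_1,\dots,e_n$ of degree $-1$. The differential is $\sum_jf_j\iota_j$, where
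$\iota_j$ is the derivation with $\iota_j(e_j)=1$ and $\iota_j(e_l)=0$ for
$l\neq j$.

\subsection{Swapping two factors}
For $\cG\in\Db(Y)$, let $\sigma$ be the involution of $\cG\otimes\cG$ that
swaps the factors. The projectors $(1\pm\sigma)/2$ give a decomposition
$\cG\otimes\cG=\cG_+\oplus\cG_-$.

\begin{lem}
$\psi(\ch(\cG))=\ch(\cG_+)-\ch(\cG_-)$.
\end{lem}

\begin{proof}
Put $A=\at(\cG)$. By (b), $\at(\cG\otimes\cG)$ is the direct sum of
$\at(\cG_+)$ and $\at(\cG_-)$. It is also the sum of the commuting elements
$A\otimes1$ and $1\otimes A$. Hence
$$\ch(\cG_+)-\ch(\cG_-)=\Tr\bigl(\sigma\circ(e^A\otimes e^A)\bigr)
=\Tr(e^{2A})=\psi(\ch(\cG)).$$
The middle equality comes from the identity
$\Tr(\sigma\circ(f\otimes g))=\Tr(fg)$ of graded linear algebra. For a bounded
complex of vector bundles $\cG$ this is an equality of chain maps
$\mathcal{E}nd(\cG)\otimes\mathcal{E}nd(\cG)\to\cO_Y$, so it applies to
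$f,g\in\rE(\cG)$.
\end{proof}

\begin{prop}
$\ch(\OD)=\delta\wedge p_2^*\td(T_X)^{-1}$.
\end{prop}

\begin{proof}
The conormal bundle of the diagonal is $\Omega_X$, so
$\cH^{-i}(\OD\otimes\OD)\simeq\Delta_*\Omega^i_X$. Locally, the cohomology of
$K\otimes K$ is the exterior algebra over $\OD$ on the cycles
$e_j\otimes1-1\otimes e_j$. The swap is an algebra automorphism that negates
these cycles. It therefore acts on $\cH^{-i}$ by $(-1)^i$.

Thus the cohomology sheaves of $(\OD)_+$ are those with $i$ even, and the
cohomology sheaves of $(\OD)_-$ are those with $i$ odd. Since
$\Delta_*\Omega_X^i=p_2^*\Omega_X^i\otimes\OD$, Lemma 1 and (c) give
$$\psi(\ch(\OD))=\sum_i\ch(\Delta_*\Omega_X^i)
=\ch(\OD)\wedge p_2^*\prod_j(1+e^{-x_j}).$$
On the other hand,
$$\psi(\td(T_X))=\prod_j\frac{2x_j}{1-e^{-2x_j}}
=2^n\td(T_X)\wedge\prod_j(1+e^{-x_j})^{-1}.$$
So $u=\ch(\OD)\wedge p_2^*\td(T_X)$ satisfies $\psi(u)=2^nu$. In
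characteristic $0$ the powers of $2$ are distinct, so $u$ is homogeneous of
form degree $n$. The constant term of $\td(T_X)$ is $1$. Comparing components
of form degree $n$ in $\ch(\OD)=u\wedge p_2^*\td(T_X)^{-1}$ now shows that
$u=\delta$.
\end{proof}

\subsection{The leading term}

\begin{prop}
$\displaystyle\int_Yc\wedge\delta=\int_X\Delta^*c$ for every $c\in\rH^*(Y)$.
\end{prop}

\begin{proof}
Both sides depend only on the component of $c$ in $\rH^{n,n}(Y)$. We show that
they are proportional, and then evaluate them on one class.

\emph{Step 1.} Put $\cE=\rhhh(\OD,\OD)$. Its cohomology sheaves $\cH^i(\cE)$
are $\OD$-modules, and they vanish for $i>n$. By Serre duality,
$\Ext^i_Y(\cH^i(\cE),\cO_Y)$ is dual to
$\rH^{2n-i}(Y,\Omega^{2n}_Y\otimes\cH^i(\cE))$. This is zero for $i<n$,
because the diagonal has dimension $n$. Hence $\Hom(\tau_{<n}\cE,\cO_Y)=0$,
and $\Tr:\cE\to\cO_Y$ factors through the truncation $\cE\to\cH^n(\cE)[-n]$.

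Since $\delta=\Tr(\at(\OD)^n/n!)$, multiplication by $\delta$ is therefore a
composite
$$\Omega_Y^n\xrightarrow{\ \at(\OD)^n/n!\ }\Omega_Y^{2n}\otimes\cE[n]
\longrightarrow\Omega_Y^{2n}\otimes\cH^n(\cE)
\longrightarrow\Omega_Y^{2n}[n].$$
The composite $\mu$ of the first two arrows is a morphism of sheaves, so it
can be examined locally. It kills $f_j\Omega^n_Y$, since its target is an
$\OD$-module. By (a), applied to $K$ with its trivial connection, $\at(\OD)$
is locally $-\sum_jdf_j\otimes\iota_j$. The $n$-th power of this is divisible
by $df_1\wedge\cdots\wedge df_n$, so $\mu$ also kills
$df_j\wedge\Omega_Y^{n-1}$.

These subsheaves generate the kernel of the surjection
$\Omega^n_Y\to\Delta_*\Omega^n_X$, so $\mu$ factors through that surjection.
Applying $\rH^n(Y,-)$, we see that $c\wedge\delta$ is a linear function of
$\Delta^*c\in\rH^{n,n}(X)$. As $\int_X$ identifies $\rH^{n,n}(X)$ with $\fld$,
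there is a scalar $\lambda$ with
$\int_Yc\wedge\delta=\lambda\int_X\Delta^*c$ for all $c$.

\emph{Step 2.} Choose a closed point $z$ of $X$ and take
$c=p_1^*\ch(\cO_z)\in\rH^{n,n}(Y)$. Then $\int_X\Delta^*c=1$ by \eqref{point}.
Since $p_1^*\cO_z\otimes\OD=\cO_{(z,z)}$, (c) and \eqref{point} give
\[\lambda=\int_Yc\wedge\delta=\int_Yc\wedge\ch(\OD)
=\int_Y\ch(\cO_{(z,z)})=1.\qedhere\]
\end{proof}

\section{Proof of Theorem 1}

Fix a homogeneous $v\in\RHom_X(\cO_X,\Delta^*\OD)$. Since $\thkr$ is an
isomorphism, $D_\Delta(v)=\thkr(a)$ for a unique $a\in\rH^*(X)$. We must show
that $a=J(\hkr(v))\wedge\td(T_X)$. We do so by pairing $\hkr(v)$ with an
arbitrary homogeneous class $b\in\rH^*(X)$.

\subsection{Rewriting the Serre trace}
Consider the two morphisms
$$\alpha=\cJ^{-1}(\thkr(b)),\qquad\beta=\cJ^{-1}(\thkr(a))=\cT\cI(v)$$
from $\OD$ to $\Delta_*S_X$. Regard the target of $\alpha$ as
$p_1^*S_X\otimes\OD$, and the target of $\beta$ as $p_2^*S_X\otimes\OD$. Both
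morphisms are then elements of $\rE(\OD)$.

By \eqref{cancel} and the definition of $\cT$, we have
$S_Y\otimes\cI(v)=p_1^*S_X\otimes\beta$. So $(S_Y\otimes\cI(v))\circ\alpha$ is
the product $\beta\alpha$ in $\rE(\OD)$. Using \eqref{thkr} and \eqref{defI},
then \eqref{cyc}, and then the graded symmetry of $\Tr$, we obtain
\begin{equation}\label{pair}
\begin{aligned}
\int_Xb\wedge\hkr(v)&=\tr_Y(\alpha\circ\cI(v))\\
&=(-1)^{|\alpha||\beta|}\int_Y\Tr(\beta\alpha)=\int_Y\Tr(\alpha\beta).
\end{aligned}
\end{equation}

\subsection{The final computation}
Let a subscript $n$ denote the component of form degree $n$. By \eqref{thkr},
$\alpha$ is the adjoint of $\hkr$ followed by $\Delta_*(\pi_n\circ(b\wedge-))$,
and likewise for $\beta$ with $a$ in place of $b$. Proposition 1 therefore
gives
$$\alpha=\bigl(p_1^*b\cdot e^{-A_1}\bigr)_n
=(-1)^n\bigl(p_1^*J(b)\cdot e^{A_1}\bigr)_n,\qquad
\beta=\bigl(p_2^*a\cdot e^{A_2}\bigr)_n .$$
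Each expression in parentheses involves forms from only one factor of $Y$, so
it has no component of form degree greater than $n$. Moreover
$e^{A_1}e^{A_2}=e^{\at(\OD)}$, since $A_1$ and $A_2$ commute. Hence
$\alpha\beta$ is the component of form degree $2n$ of
$$(-1)^n\,p_1^*J(b)\cdot p_2^*a\cdot e^{\at(\OD)}.$$
Substituting this in \eqref{pair} and applying Propositions 2 and 3, we get
\begin{align*}
\int_Xb\wedge\hkr(v)
&=(-1)^n\int_Yp_1^*J(b)\wedge p_2^*a\wedge\ch(\OD)\\
&=(-1)^n\int_XJ(b)\wedge a\wedge\td(T_X)^{-1}\\
&=\int_Xb\wedge J\bigl(a\wedge\td(T_X)^{-1}\bigr).
\end{align*}
The last equality holds because $J$ is an algebra involution that acts on
$\rH^{n,n}(X)$ by $(-1)^n$. The pairing $\int_X(-\wedge-)$ on $\rH^*(X)$ is
perfect by Serre duality, and $b$ was arbitrary. Therefore
$\hkr(v)=J(a\wedge\td(T_X)^{-1})$, that is,
$$a=J(\hkr(v))\wedge\td(T_X).$$
This is the assertion of Theorem 1. \qed

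\end{document}
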